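\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\CH}{\ensuremath{\mathsf{CH}}}
\newcommand{\BFA}{\ensuremath{\mathsf{BFA}}}
\newcommand{\BSCFA}{\ensuremath{\mathsf{BSCFA}}}
\newcommand{\MA}{\ensuremath{\mathsf{MA}}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\kla}[1]{\langle #1\rangle}
\newcommand{\bv}[1]{[\![#1]\!]}
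\DeclareMathOperator{\ran}{range}

\begin{document}

\title{Subcomplete forcing, wide Aronszajn trees and the tree of choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fuchs and Minden: subcomplete forcing preserves Aronszajn trees of height and width $\omega_1$ exactly when \CH{} fails or the bounded subcomplete forcing axiom holds. We obtain the forcing axiom directly from tree preservation, by considering the tree of countable sequences of compatible choices from the given antichains. This removes the need for Bagaria's theorem and for any coding of $H_{\omega_2}$. We also prove the equivalence of the axiom with generic $\mathbf{\Sigma}^1_1(\omega_1)$-absoluteness, and all the facts about subcompleteness that we use, from the definitions.
\end{abstract}
\maketitle

\section{Introduction}

Countably closed forcing cannot destroy an Aronszajn tree of height $\omega_1$, however wide the tree is. Jensen's subcomplete forcing notions \cite{Jensen} form a larger class that still adds no reals, and Minden asked in \cite[Question 3.1.6]{Minden} whether they preserve Aronszajn trees of width $\omega_1$. Fuchs and Minden \cite{FM} found that the answer depends on \CH{} and on the bounded subcomplete forcing axiom, \BSCFA. Our purpose is to give a simpler proof of their two main results. The first is contained in Theorem \ref{thm:equivalence} below.

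\begin{thm*}[Fuchs--Minden]
Under \CH, each of the following statements implies the other two.
\begin{enumerate}[label=(\arabic*)]
\item \BSCFA.
\item Generic $\mathbf{\Sigma}^1_1(\omega_1)$-absoluteness for subcomplete forcing.
\item Every $(\omega_1,{\le}\omega_1)$-Aronszajn tree is preserved by subcomplete forcing.
\end{enumerate}
\end{thm*}

As in \cite{FM}, the implications (1)$\iff$(2)$\implies$(3) do not need \CH, and the theorem holds for every natural class of forcing notions that add no reals. The second result, Theorem \ref{thm:answer}, is their answer to Minden's question.

\begin{thm*}[Fuchs--Minden]
Statement (3) is a consequence of $\neg\CH$, and under \CH{} it is equivalent to \BSCFA.
\end{thm*}

In \cite{FM}, the passage from (3) to (1) has three stages. A tree of countable structures, ordered by elementary extension, yields (2). Next, the members of $H_{\omega_2}$ are coded by relations on $\omega_1$ and $\Sigma_1$-formulas are translated into $\Sigma^1_1$-formulas, which yields $\Sigma_1(H_{\omega_2})$-absoluteness. Finally, Bagaria's theorem \cite{Bagaria} yields (1). Fuchs \cite{FuchsATP} later extended the equivalence to wider trees, again by way of $\Sigma^1_1$-absoluteness and a translation of formulas.

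We replace all three stages with one paragraph, in the proof of Lemma \ref{lem:choices}. Given $\omega_1$ many maximal antichains, the countable sequences of compatible choices from them form a tree. A generic filter gives a cofinal branch through this tree, and a cofinal branch in $\V$ gives the filter that the axiom asks for. Generic absoluteness thus plays no part in the proof of the second theorem. For the first theorem, we connect it with the axiom by a short argument with Skolem functions.

Several ingredients have precedents. Zapletal \cite{Zapletal} states without proof that under \CH{} the bounded forcing axiom for a poset is equivalent to tree preservation, and Fuchs \cite{FuchsATP} points out that this needs a further hypothesis, such as adding no reals. Building a tree from antichains is familiar from the theory of Suslin algebras (see \cite{Jech}), so the argument for Lemma \ref{lem:choices} may be known to experts, although we do not know of a written account. Schlicht and Turner \cite{ST} derive the equivalence of (1) and (2) from a general theory of evaluating names by ground model filters, and Lemma \ref{lem:skolem} is a bare instance of that idea. When \CH{} fails we use a perfect tree of conditions, as Fuchs and Minden do, in the manner of Silver's argument for countably closed forcing. Here only the arrangement differs from theirs: one lemma on names for sets of reals covers both new reals and new branches, and no embedding has to be lifted to a generic extension.

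Section \ref{sec:sc} contains the definition of subcompleteness and two consequences of it. Section \ref{sec:narrow} treats trees of width less than $2^\omega$. Section \ref{sec:wide} introduces the tree of choices and proves the two theorems. Their proofs assume only textbook material on forcing and constructibility.

\section{Subcompleteness and restriction to a condition}
\label{sec:sc}

We use Jensen's notion in the form given in \cite{FM}. A \emph{real} is a subset of $\omega$. We write $\delta(\P)$ for the least size of a dense subset of $\P$, and $\P_{{\le}p}$ for the part of $\P$ below $p$. For $N=L^A_\tau=\kla{L_\tau[A],\in,A\cap L_\tau[A]}$, we write $C^N_\delta(Z)$ for the least elementary submodel of $N$ containing $Z\cup\delta$. A transitive set $N$ is \emph{full} if there is a $\gamma$ such that $L_\gamma(N)\models\ZFC^-$ and every function in $L_\gamma(N)$ from an element of $N$ into $N$ has its range in $N$.

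\begin{definition}
\label{def:sc}
A poset $\P$ is \emph{subcomplete} if there is an infinite cardinal $\theta>\delta(\P)$ with $\P\in H_\theta$ and the following property. Suppose that $N=L^A_\tau\models\ZFC^-$, $\theta<\tau$ and $H_\theta\sub N$. Suppose that $\sigma:\bar N\prec N$, where $\bar N$ is countable, transitive and full, that $\sigma(\bar s,\bar\theta,\bar\P)=s,\theta,\P$, and that $\bar G$ is $\bar\P$-generic over $\bar N$. Then some $q\in\P$ forces the existence of a $\sigma'$ such that
\begin{enumerate}[label=(\alph*)]
\item $\sigma':\bar N\prec N$,
\item $\sigma'(\bar s,\bar\theta,\bar\P)=s,\theta,\P$,
\item $\sigma'[\bar G]\sub\dot G$, where $\dot G$ names the generic filter,
\item $C^N_{\delta(\P)}(\ran(\sigma'))=C^N_{\delta(\P)}(\ran(\sigma))$.
\end{enumerate}
\end{definition}

The following standard consequence is all that Section \ref{sec:narrow} requires.

\begin{observation}
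\label{obs:hull}
Let $\P$ be subcomplete and let $s$ be a set. There are a transitive $N\models\ZFC^-$ and a countable $X\prec N$ with $\P,s\in X$ such that the following holds. If $\kla{p_n\mid n<\omega}$ is a descending sequence in $\P\cap X$ that meets every dense subset of $\P$ lying in $X$, then some condition forces that there is an elementary $j:X\to N$ with $j(s)=s$ and $j(p_n)\in\dot G$ for all $n$.
\end{observation}

\begin{proof}
Take $\theta$ as in Definition \ref{def:sc}, a cardinal $\kappa>\theta$ and an $A\sub\kappa$ coding the transitive closure of $\{H_\theta,s\}$. Let $\tau=\kappa^+$ and $N=L^A_\tau$. The universe of $N$ is $H_\tau^{L[A]}$, so $N$ is a full model of $\ZFC^-$, as witnessed by $L_{\tau^+}(N)=L_{\tau^+}[A]$. Choose a countable $Y\prec L_{\tau^+}(N)$ containing $N,A,\theta,\P,s$. Let $X=Y\cap N$, and let $\sigma:\bar N\to X$ invert the transitive collapse of $X$. The collapse of $Y$ has the form $L_\gamma(\bar N)$ and, by elementarity, witnesses that $\bar N$ is full. The conditions $\sigma^{-1}(p_n)$ generate a filter $\bar G$ generic over $\bar N$. Apply Definition \ref{def:sc} and put $j=\sigma'\circ\sigma^{-1}$.
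\end{proof}

Following \cite{FM}, call a class $\Gamma$ of posets \emph{natural} if for all $\P\in\Gamma$ and $p\in\P$, some $\Q\in\Gamma$ has the same generic extensions as $\P_{{\le}p}$. Fuchs and Minden deduce the next lemma from results of \cite{FR} and \cite{FuchsParam}. The idea of raising the density of a poset without changing its extensions comes from that work. We verify the definition directly.

\begin{lemma}
\label{lem:natural}
The subcomplete posets form a natural class.
\end{lemma}

\begin{proof}
Let $\theta$ witness that $\P$ is subcomplete, and let $p\in\P$. Put $I=\{\kla{\P,p}\}\times\P$, and let $\Q=I\times\P_{{\le}p}$, where $\kla{i,q}\le\kla{i',q'}$ iff $i=i'$ and $q\le q'$. So $\Q$ is a disjoint sum of copies of $\P_{{\le}p}$, and it has the same generic extensions. The choice of $I$ ensures that $\P$ and $p$ are definable from $\Q$, that $\Q\in H_\theta$, and that $\delta(\P)\le|I|\le\delta(\Q)<\theta$.

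Let $\sigma:\bar N\prec N$, $s$ and a $\bar\Q$-generic $\bar H$ be given as in Definition \ref{def:sc} for $\Q$ and $\theta$. Then $\P,p\in\ran(\sigma)$, say with preimages $\bar\P,\bar p$. We have $\bar H=\{\bar\imath\}\times(\bar G\cap\bar\P_{{\le}\bar p})$ for some $\bar\imath$ and some $\bar\P$-generic $\bar G$ over $\bar N$ containing $\bar p$. Let $i=\sigma(\bar\imath)$, and apply the subcompleteness of $\P$ to $\bar G$ and the parameter $\kla{s,\Q,p,i}$. The resulting condition $q$ forces $p=\sigma'(\bar p)\in\dot G$, so we may assume $q\le p$.

A $\Q$-generic $H$ containing $\kla{i,q}$ has the form $\{i\}\times(G\cap\P_{{\le}p})$, where $G$ is $\P$-generic, $q\in G$ and $\V[G]=\V[H]$. The embedding $\sigma'\in\V[G]$ maps $\bar H$ into $H$, and so satisfies (a)--(c) for $\Q$. It satisfies (d) for $\Q$ as well, because $C^N_{\delta(\Q)}(Z)=C^N_{\delta(\Q)}(C^N_{\delta(\P)}(Z))$ for every $Z\sub N$.
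\end{proof}

\section{Subcompleteness and trees of width less than the continuum}
\label{sec:narrow}

We show that a name for a new set of ground model reals has continuum many possible traces on a single countable set.

\begin{lemma}
\label{lem:traces}
Let $\P$ be subcomplete, and let $p$ force that $\dot x\sub\power(\omega)^\V$ and $\dot x\notin\V$. Then there is a countable set $a$ with $\omega\sub a\sub\power(\omega)$ such that for $2^\omega$ many $y\sub a$, some $q\le p$ forces $\dot x\cap\check a=\check y$.
\end{lemma}

\begin{proof}
Let $R_0$ be the set of $\kla{q,z}\in\P\times\power(\omega)$ with $q\forces\check z\notin\dot x$, and let $R_1$ be the set of those with $q\forces\check z\in\dot x$. Take $X\prec N$ from Observation \ref{obs:hull} for $s=\kla{p,\power(\omega),R_0,R_1}$. Let $a=X\cap\power(\omega)$, and let $\kla{D_n\mid n<\omega}$ list the dense subsets of $\P$ that lie in $X$.

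No $q\le p$ decides $\check z\in\dot x$ for every real $z$, since it would then force $\dot x\in\V$. By elementarity we can therefore choose $p_u\in\P\cap X$ and $z_u\in a$ for $u\in2^{<\omega}$, starting with $p_\emptyset=p$, so that for $i<2$,
\[
p_{u^\frown i}\le p_u,\qquad p_{u^\frown i}\in D_{|u|},\qquad \kla{p_{u^\frown i},z_u}\in R_i.
\]
For $r:\omega\to2$, let $y_r=\{z\in a\mid\exists n\ \kla{p_{r\rest n},z}\in R_1\}$. Since $z_{r\rest n}\in y_r$ iff $r(n)=1$, the sets $y_r$ are distinct.

Fix $r$. Observation \ref{obs:hull} gives a generic $G$ and an elementary $j:X\to N$ in $\V[G]$ which fixes $p,R_0,R_1$ and sends every $p_{r\rest n}$ into $G$. In particular, $p\in G$. Being elementary, $j$ also fixes every real in $X$. Now let $z\in a$. The conditions deciding $\check z\in\dot x$ form a dense set in $X$, so $\kla{p_{r\rest n},z}\in R_i$ for some $n$ and $i$, and $i=1$ iff $z\in y_r$. Applying $j$ gives $\kla{j(p_{r\rest n}),z}\in R_i$, so $i=1$ iff $z\in\dot x^G$. Thus $\dot x^G\cap a=y_r$, and some $q\le p$ forces this.
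\end{proof}

The first part of the next theorem is due to Jensen \cite{Jensen}, and the second to Fuchs and Minden \cite{FM}. A branch of a tree is \emph{cofinal} if it meets every level, and $T_\alpha$ denotes level $\alpha$ of $T$.

\begin{theorem}
\label{thm:narrow}
Subcomplete forcing adds no reals. Nor does it add a cofinal branch to a tree $T$ of height $\omega_1$ whose levels all have size less than $2^\omega$.
\end{theorem}

\begin{proof}
Suppose $p$ forces that $\dot x$ is a new real. As $\omega\sub\power(\omega)^\V$, Lemma \ref{lem:traces} applies, and some $q\le p$ forces $\dot x=\dot x\cap\check a\in\V$, a contradiction.

Since $|T|\le2^\omega$, we may assume that the nodes of $T$ are reals. Suppose $p$ forces that $\dot x$ is a new cofinal branch, and take $a$ from Lemma \ref{lem:traces}. Choose $\gamma<\omega_1$ above the heights of all nodes in $a\cap T$. Then $p$ forces that $\dot x\cap\check a=\{z\in a\cap T\mid z<_Tt\}$ for some $t\in T_\gamma$. This leaves fewer than $2^\omega$ possible values, a contradiction.
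\end{proof}

\section{Bounded forcing axioms and the tree of choices}
\label{sec:wide}

We first define the three principles to be compared. Throughout, $\B$ is the Boolean completion of $\P$, and filters are proper.

\begin{definition}
Let $\P$ be a poset and $\lambda$ a cardinal.
\begin{enumerate}[label=(\arabic*)]
\item $\BFA_\P(\lambda)$ says that for any maximal antichains $A_\alpha\sub\B$ ($\alpha<\omega_1$), each of size at most $\lambda$, some filter on $\B$ meets every $A_\alpha$.
\item \emph{$\P$-generic $\mathbf{\Sigma}^1_1(\omega_1)$-absoluteness} says that if $M$ is a structure of size $\omega_1$ in a countable language and $\varphi$ is a $\Sigma^1_1$-sentence, then $M\models\varphi$ iff $\forces_\P\check M\models\varphi$.
\item An \emph{$(\omega_1,{\le}\lambda)$-tree} is a tree of height $\omega_1$ whose levels have size at most $\lambda$. It is \emph{Aronszajn} if it has no cofinal branch, and $\P$ \emph{preserves} such a tree if it has no cofinal branch in any extension by $\P$.
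\end{enumerate}
For a class $\Gamma$, each principle is asserted of all $\P\in\Gamma$. We write $\BFA_\Gamma$ for $\BFA_\Gamma(\omega_1)$. When $\Gamma$ is the class of subcomplete posets, this is \BSCFA.
\end{definition}

The following lemma is the heart of the proof.

\begin{lemma}
\label{lem:choices}
Consider these statements about $\P$ and $\lambda$.
\begin{enumerate}[label=(\roman*)]
\item $\BFA_\P(\lambda)$.
\item Every $(\omega_1,{\le}\lambda)$-tree that is forced by $\P$ to have a cofinal branch has one in $\V$.
\end{enumerate}
Then (i) implies (ii). If $\lambda=2^\omega$ and $\P$ adds no reals, then (ii) implies (i).
\end{lemma}

\begin{proof}
Assume (i), and let $\dot b$ name a cofinal branch through an $(\omega_1,{\le}\lambda)$-tree $T$. For each $\alpha<\omega_1$, the nonzero values $\bv{\check t\in\dot b}$ with $t\in T_\alpha$ form a maximal antichain. Take a filter $F$ meeting all these antichains, and pick $t_\alpha\in T_\alpha$ with $\bv{\check t_\alpha\in\dot b}\in F$. Any two of the $t_\alpha$ are forced into $\dot b$ by a single condition, so they are comparable. Hence they form a cofinal branch.

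Now assume (ii), where $\lambda=2^\omega$ and $\P$ adds no reals. Given maximal antichains $A_\alpha$ ($\alpha<\omega_1$) of size at most $2^\omega$, let the \emph{tree of choices} be
\[
T=\bigcup_{\alpha<\omega_1}\Big\{t\in\prod_{\beta<\alpha}A_\beta\ \Big|\ \text{every finite subset of $\ran(t)$ has nonzero meet}\Big\},
\]
ordered by inclusion. Its levels have size at most $(2^\omega)^\omega=2^\omega$. Let $G\sub\B$ be generic, and let $g(\beta)$ be the element of $G\cap A_\beta$. For $\alpha<\omega_1$, injections in $\V$ of the $A_\beta$ into the reals let us code $g\rest\alpha$ by a real. So $g\rest\alpha$ belongs to $\V$, and hence to $T$. Thus $T$ has height $\omega_1$ and is forced to have a cofinal branch. By (ii), it has one in $\V$. The union of that branch chooses an element of each $A_\alpha$, and these elements generate a filter.
\end{proof}

For generic absoluteness, we use the filter to evaluate names for Skolem functions.

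\begin{lemma}
\label{lem:skolem}
For every $\P$, $\BFA_\P(\omega_1)$ is equivalent to $\P$-generic $\mathbf{\Sigma}^1_1(\omega_1)$-absoluteness.
\end{lemma}

\begin{proof}
Assume absoluteness, and let $A_\alpha$ ($\alpha<\omega_1$) be maximal antichains of size at most $\omega_1$. They generate a subalgebra $C\sub\B$ of size at most $\omega_1$. Let $M$ be the disjoint union of $C$ and $\omega_1$, with predicates for the two parts, for the Boolean structure of $C$, and for the relation $c\in A_\alpha$. That some filter on $C$ meets every $A_\alpha$ is a $\Sigma^1_1$-statement about $M$. It is forced, as $\dot G\cap C$ is a witness. So there is such a filter in $\V$, and it generates one on $\B$.

Conversely, assume $\BFA_\P(\omega_1)$. A $\Sigma^1_1$-sentence true of $M$ in $\V$ remains true in every extension, so suppose $\forces_\P\check M\models\varphi$. Replacing relation variables by characteristic functions and Skolemizing, we may assume that $\varphi$ is $\exists f_1\dots\exists f_k\,\forall\vec x\ \chi$, where the $f_i$ are function variables and $\chi$ is quantifier-free, with parameters from $M$. Let $\dot f_1,\dots,\dot f_k$ name witnesses. For each $i$ and each tuple $\vec a$ from $M$ of the right length, the nonzero values $\bv{\dot f_i(\vec a)=c}$ with $c\in M$ form a maximal antichain. Take a filter $F$ meeting these $\omega_1$ antichains, and define
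\[
f_i(\vec a)=c\iff\bv{\dot f_i(\vec a)=c}\in F.
\]
For any tuple $\vec d$ from $M$, the truth value of $\chi(\vec d)$ in $\kla{M,f_1,\dots,f_k}$ is determined by finitely many equations $f_i(\vec a)=c$. The meet of their Boolean values is in $F$, so it is nonzero. For a generic $G$ containing this meet, the functions $\dot f_i^G$ satisfy the same equations and make $\chi(\vec d)$ true. So the $f_i$ make $\chi(\vec d)$ true as well, and $M\models\varphi$.
\end{proof}

We can now prove the two theorems from the introduction.

\begin{theorem}
\label{thm:equivalence}
Let $\Gamma$ be a natural class of posets. Among the statements
\begin{enumerate}[label=(\arabic*)]
\item $\BFA_\Gamma$,
\item $\Gamma$-generic $\mathbf{\Sigma}^1_1(\omega_1)$-absoluteness,
\item every $\P\in\Gamma$ preserves every $(\omega_1,{\le}\omega_1)$-Aronszajn tree,
\end{enumerate}
the first two are equivalent and imply the third. If \CH{} holds and no $\P\in\Gamma$ adds a real, then all three are equivalent. In particular, under \CH{} they are equivalent for the class of subcomplete posets.
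\end{theorem}

\begin{proof}
Lemma \ref{lem:skolem} gives (1)$\iff$(2). Assume (1), and suppose that $\P\in\Gamma$ and some $p\in\P$ forces that an $(\omega_1,{\le}\omega_1)$-tree $T$ has a cofinal branch. By naturalness, there is a $\Q\in\Gamma$ all of whose conditions force this. By Lemma \ref{lem:choices}, $T$ is not Aronszajn. So (3) holds.

If \CH{} holds and no $\P\in\Gamma$ adds a real, then (3) implies (1) by Lemma \ref{lem:choices} with $\lambda=\omega_1=2^\omega$. The subcomplete posets form a natural class by Lemma \ref{lem:natural}, and they add no reals by Theorem \ref{thm:narrow}.
\end{proof}

\begin{theorem}
\label{thm:answer}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Under $\neg\CH$, every $(\omega_1,{\le}\omega_1)$-Aronszajn tree is preserved by subcomplete forcing.
\item Under \CH, this preservation property is equivalent to \BSCFA.
\end{enumerate}
\end{theorem}

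\begin{proof}
If $\omega_1<2^\omega$, apply Theorem \ref{thm:narrow}. Otherwise, apply Theorem \ref{thm:equivalence}.
\end{proof}

\begin{remark}
Without assuming \CH, the same argument shows that subcomplete forcing preserves $(\omega_1,{\le}2^\omega)$-Aronszajn trees iff $\BFA_\P(2^\omega)$ holds for every subcomplete $\P$. This was proved by Fuchs in \cite{FuchsATP}.
\end{remark}

\begin{remark}
Fuchs and Minden also note that (3) of Theorem \ref{thm:equivalence} does not imply (1) in \ZFC{} when $\Gamma$ consists of the subcomplete, proper, semiproper, stationary set preserving or ccc posets, all of which are natural classes. This complement rests on independence results that were not used above. We recall the argument, with small changes and no claim to simplify it.

Force $\MA_{\omega_1}$ over $L$ by a ccc poset \cite{SoTe}. Then \CH{} fails, and every $(\omega_1,{\le}\omega_1)$-Aronszajn tree is a countable union of antichains \cite{BMR}, so it is preserved by any forcing that preserves $\omega_1$. Thus (3) holds for the first four classes. However, $\omega_2=\omega_2^L$ in this model, whereas \BSCFA{} \cite{FuchsHier} and the bounded proper forcing axiom \cite{GS} each imply that $\omega_2$ is inaccessible in $L$. So (1) fails for all four.

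For ccc posets, take Jensen's model of \CH{} without Suslin trees \cite{DJ}. There (1), which is $\MA_{\omega_1}$, fails. If a condition $p$ in a ccc poset forced $\dot b$ to be a cofinal branch through an Aronszajn tree, then the nodes forced into $\dot b$ by some $q\le p$ would form an uncountable tree with no uncountable chain or antichain, and there would be a Suslin tree. So (3) holds.
\end{remark}

\end{document}
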